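\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Hsm}{{}_{S_3}\mathcal{M}_2}
\newcommand{\Hbar}{{}_{S_3}\overline{\mathcal M}_2}
\newcommand{\Hab}{{}_{S_3}\widetilde{\mathcal M}_2}
\newcommand{\Hst}{{}_{S_3}\mathcal{M}^{*}_2}
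\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The Prym map for non-cyclic triple coverings]{A short proof of the finiteness of the Prym map for non-cyclic triple coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Ortega extended the Prym map for non-cyclic \'etale triple covers of curves of genus 2 to the admissible $S_3$-covers whose Prym variety is an abelian surface. We give a short proof that this extension is finite and surjective of degree 10, by identifying it with the map between two finite quotients of an open subset of $\oM_{0,6}$. The proof also corrects their description of the source. The covers all of whose nodes have a stabilizer of order 3 miss one divisor, and on them the Prym map is surjective with finite fibres, but not proper.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus 2 and $f: Y \ra X$ a connected \'etale triple cover which is not cyclic. The kernel $P$ of the norm map $JY \ra JX$ is an abelian surface, on which $JY$ induces three times a principal polarization. Replacing $f$ by its Galois closure $h: Z \ra X$, one obtains the Prym map
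$$
Pr: \Hsm \ra \cA_2
$$
from the moduli space of connected \'etale $S_3$-covers of curves of genus 2 to that of principally polarized abelian surfaces. Lange and Ortega proved in \cite{lo1} that it has degree 10.

In \cite{lo2} they extended $Pr$ to a part of the space $\Hbar$ of connected admissible $S_3$-covers. Two subsets occur there:
\begin{align*}
\Hab &:= \{ [h] \in \Hbar \mid P \mbox{ is an abelian variety} \},\\
\Hst &:= \{ [h] \in \Hbar \mid \mbox{every node of $Z$ has a stabilizer of order 3} \}.
\end{align*}
The extended Prym map is constructed on the first set in \cite[Section 6]{lo2}, whereas the introduction of that paper uses the second. According to \cite[Corollary 5.7]{lo2} the two sets agree. This is not so, as the example in Remark \ref{example} shows, and the difference matters: the main theorem of \cite{lo2} is true for the first set, but its finiteness assertion is false for the second. We prove that theorem, and determine what remains of it on the smaller set.

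\medskip
\noindent
{\bf Theorem.} {\it {\em (a)} The extended Prym map $Pr: \Hab \ra \cA_2$ is a morphism which is finite, surjective and of degree $10$.

{\em (b)} The set $\Hst$ is the complement of an irreducible divisor in $\Hab$. The restriction of $Pr$ to it is surjective of degree $10$, has finite fibres and is finite over the locus $\cJ_2$ of Jacobians of smooth curves. It is not proper.}
\medskip

More precisely, let $N \subset \oM_{0,6}$ be the open set of 6-pointed curves which are smooth or consist of two lines with three marked points each. Classically $N/S_6 \simeq \cA_2$. Let $\Gamma \subset S_6$ be the subgroup of order 72 preserving a partition of the six points into two triples. We construct an isomorphism
$$
N/\Gamma \simeq \Hab
$$
which turns $Pr$ into the projection $N/\Gamma \ra N/S_6$.

The starting point is due to Lange and Ortega. A pair of triples is the divisor of a rational function of degree 3, and in \cite[Theorem 5.1]{lo1} they use this function to recover a cover from its Prym variety. In \cite[Theorem 1]{lo3}, which is the result closest to ours and depends on \cite{lo2}, they identify in this way the covers in $\Hst$ with irreducible base with the smooth even spin curves of genus 2, that is, with $\cM_{0,6}/\Gamma$. Recently Len, Molcho and Nabijou \cite[Theorem B]{lmn} recomputed the degree of $Pr$ by means of Hodge integrals.

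Our simplification consists in extending the inverse construction to all of $N$. Since $\Hbar$ is finite over $\oM_2$, it is enough to follow the base curve $X$, which means following the four critical values of a cubic function. Since $N$ is finite over $\cA_2$, the extension then automatically reaches every point of $\Hab$. So we need no classification of the degenerate covers, no separate proof of properness and no analysis of theta divisors. No result of \cite{lo1,lo2,lo3,lmn} is used in the proof.

Section 2 contains the standard facts we rely on and the definition of $Pr$. In Section 3 we treat the smooth covers and in Section 4 we pass to the boundary. The theorem is deduced in Section 5.

\section{Admissible $S_3$-covers}

Let $\sigma, \tau \in S_3$ be elements of order 3 and 2. By an {\it admissible $S_3$-cover} $h: Z \ra X = Z/S_3$ we mean a connected nodal curve $Z$ with an action of $S_3$ such that $X$ is stable of genus 2, the action is free on the smooth locus, and the stabilizer of each node preserves the two branches and acts on their tangent lines by inverse characters. The order of this stabilizer is the {\it index} of the corresponding node of $X$. We use the following general facts (see \cite{acv} and \cite[Chapter XVI]{acg}).

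\begin{enumerate}
\item[(A)] The admissible $S_3$-covers form a smooth proper Deligne--Mumford stack, in which the smooth covers are dense. Its coarse space $\Hbar$ is normal and the forgetful map $\Hbar \ra \oM_2$ is finite.
\item[(B)] The index of a node is the order of the monodromy of a nearby smooth cover along the vanishing cycle. After removing the nodes, respectively the vanishing cycles, the two covers are homeomorphic.
\end{enumerate}

Taking the double cover branched at the marked points gives an isomorphism $\oM_{0,6}/S_6 \simeq \oM_2$ (see \cite{al}), under which $N/S_6$ is the locus of curves of compact type. By Torelli's theorem and \cite[Corollary 11.8.2]{bl} this locus maps bijectively, hence isomorphically, onto the normal variety $\cA_2$. Thus we have:

\begin{enumerate}
\item[(C)] The Jacobian of the double cover defines a morphism $j: N \ra \cA_2$, which is the quotient map for the faithful action of $S_6$.
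\end{enumerate}

For an admissible cover $h$ put $Y = Z/\langle \tau \rangle$, a curve of arithmetic genus 4, and let $p: Z \ra Y$ and $f: Y \ra X$ be the natural maps. The norm $\varphi \mapsto \prod_{i=0}^2 (\sigma^i)^*\varphi$ of functions induces a homomorphism $\Nm_f: JY \ra JX$ of generalized Jacobians with $\Nm_f \circ f^* = 3$. The {\it Prym variety} is $P := (\Ker \Nm_f)^0$. The map
\begin{equation} \label{isog}
P \times JX \ra JY, \qquad (L,M) \mapsto L \otimes f^*M
\end{equation}
is an isogeny. So $P$ is a semi-abelian surface, and it is abelian if and only if the dual graphs of $Y$ and $X$ have the same first Betti number. If all nodes have index 3, then $f$ is totally ramified over each of them and the two graphs are isomorphic. Hence
\begin{equation} \label{incl}
\Hst \subset \Hab.
\end{equation}

\begin{prop} \label{prymmap}
The set $\Hab$ is open in $\Hbar$. For each of its points $\Ker \Nm_f$ is connected, and the canonical polarization of the Jacobian of the normalization $\tilde Y$ pulls back to $3\Xi$, with $\Xi$ a principal polarization of $P$. The map $Pr: \Hab \ra \cA_2$, $[h] \mapsto (P,\Xi)$, is a morphism.
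\end{prop}

\begin{proof}
Suppose first that $X$ is smooth. As $f$ does not factor through a non-trivial cyclic \'etale cover, $f^*$ is injective \cite[Proposition 11.4.3]{bl}, so its dual $\Nm_f$ has connected kernel. The polarization induced on $f^*JX$ has type $(3,3)$. Complementary abelian subvarieties of equal dimension in a principally polarized abelian variety have the same type \cite[Corollary 12.1.5]{bl}. So $P$ has type $(3,3)$ too.

Now let $\cY \ra \cX$ be the family over an \'etale chart $B$ of the stack, chosen so that $\cY \ra B$ has a section in its smooth locus. The relative Jacobians $J\cY$ and $J\cX$ are smooth separated group schemes \cite[Theorem 9.4/1]{blr}, and $\Nm_f$ is smooth because $\Nm_f \circ f^* = 3$. Hence the Prym varieties form a smooth group scheme $\cP \ra B$ with connected fibres. Such a group scheme is proper over a neighbourhood of any point with proper fibre (see \cite[15.6.5 and 15.7.10]{ega}). This proves openness, and we may assume that $\cP$ is an abelian scheme.

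Let $\cL$ be the universal line bundle on $\cY \times_B \cP$, trivialized along the section, and let $\cD$ be the inverse of its determinant of cohomology, a line bundle on $\cP$. Consider a fibre $P$. The bundles $\cL|_{\{y\} \times P}$ are algebraically trivial, since $Y$ is connected. By the normalization sequence, $\cD|_P$ is therefore algebraically equivalent to the inverse determinant of cohomology computed on $\tilde Y$, that is, to the pull-back of the theta bundle of $J\tilde Y$. It is ample, because the kernel of $P \ra J\tilde Y$ is complete and affine. Thus $\cD$ polarizes $\cP$. Its type is locally constant, so it is $(3,3)$ everywhere by (A). Dividing by 3 we get a family of principal polarizations, hence the morphism $Pr$.

Finally, $\Ker \Nm_f = P + f^*(JX[3])$ by \eqref{isog}. The group scheme $J\cX[3]$ is \'etale over $B$, and $f^*$ maps it into the closed subset $\cP \subset J\cY$ over the dense set of smooth covers, hence everywhere. So $\Ker \Nm_f = P$.
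\end{proof}

\begin{rem} \label{example}
The inclusion \eqref{incl} is strict. Let $X$ consist of two elliptic curves $X_1, X_2$ meeting in one point. Map the two factors of $\pi_1(X) = \pi_1(X_1) * \pi_1(X_2)$ onto different subgroups of order 2 of $S_3$. This defines a connected \'etale $S_3$-cover of $X$, which is admissible with a node of index 1. The part of $Y$ over $X_i$ is the disjoint union of $X_i$ and a connected double cover $X_i'$ of it. So $Y$ is a chain of four elliptic curves and $P \simeq X_1' \times X_2'$ is abelian. This is the case $s_1 = s_2 = 3$, $n_1 = 1$, $n_2 = 0$, which is wrongly excluded in the proof of \cite[Proposition 5.3]{lo2}.
\end{rem}

\section{The smooth covers}

Write the points of $\cM_{0,6}$ as $n = (a_1,a_2,a_3,b_1,b_2,b_3)$, and let $\Gamma$ be the stabilizer of the unordered partition into the $a_i$ and the $b_i$. Let $t = u_n(x)$ be a rational function with divisor $\sum a_i - \sum b_i$; it is unique up to a scalar. Counted with multiplicity it has four critical values $t_1, \dots, t_4$, all in $\CC^*$. Let $U \subset \cM_{0,6}$ be the open set where they are distinct.

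Fix $n \in U$ and put $d = \prod (t - t_i)$. The Galois closure $K$ of $\CC(x)/\CC(t)$ has group $S_3$ and quadratic subfield $\CC(t,\sqrt d)$. We may assume that $\tau$ fixes $x$. Since $K$ is unramified over $t = 0$, it does not contain $\sqrt t$. So the smooth curve $Z$ with function field $K(\sqrt t)$ is Galois over the $t$-line with group $S_3 \times \{\pm 1\}$. Let $S_3$ act on $Z$ through the graph of the sign character. The inertia groups over the $t_i$ are generated by elements $(\mbox{transposition},1)$ and those over $0$ and $\infty$ by $(1,-1)$. None of these lies in the graph, so the action is free. The quotients $X = Z/S_3$ and $Y = Z/\langle \tau \rangle$ have the function fields
$$
\CC(X) = \CC(t, \sqrt{td}), \qquad \CC(Y) = \CC(x, \sqrt{td}).
$$
In particular $X = X_n$ is the curve of genus 2 branched over $0, \infty, t_1, \dots, t_4$, and away from these points $f$ is the pull-back of $u_n$. The subfield $\CC(x,\sqrt t)$ defines the double cover $C$ of the $x$-line branched at the $a_i$ and $b_i$, so that $JC = j(n)$. We obtain the commutative diagram
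\begin{equation} \label{diag}
\xymatrix{
Z \ar[r]^{c} \ar[d]_{p} & C \ar[d] \\
Y \ar[r]^{x} \ar[d]_{f} & \PP^1 \ar[d]^{u_n} \\
X \ar[r]^{t} & \PP^1
}
\end{equation}
in which all maps except $f$ and $u_n$ have degree 2. The branch points stay distinct over $U$, so the construction works in families and gives a morphism
$$
\Psi: U \ra \Hsm, \qquad n \mapsto [Z \ra X].
$$
The next two propositions are essentially contained in \cite{lo1}. We give direct proofs.

\begin{prop} \label{bij}
The map $\Psi$ induces a bijection $U/\Gamma \ra \Hsm$.
\end{prop}

\begin{proof}
A point of $U/\Gamma$ amounts to a simply branched triple cover $u: \PP^1 \ra \PP^1$ with an unordered pair of non-critical values, up to isomorphisms of source and target. The construction depends only on these data. Conversely, $x$ and $t$ are the hyperelliptic maps of $Y$ and $X$, which are unique up to automorphisms of $\PP^1$. So $f$ determines $u$. It also determines the pair, as the set of branch points of $X \ra \PP^1$ which are not critical values of $u$. This proves injectivity.

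For surjectivity we fix $X$ and count. There are 15 pairs among its six branch points. For each pair there are $(3^3 - 3)/6 = 4$ connected triple covers of $\PP^1$ simply branched at the other four points, all of genus 0. This gives 60 covers of $X$, which by the argument above are pairwise non-isomorphic over $X$. On the other hand, the commutator map of $S_3$ takes the values $1, \sigma, \sigma^2$ exactly $18, 9, 9$ times. So there are $18^2 + 9^2 + 9^2 = 486$ homomorphisms $\pi_1(X) \ra S_3$, of which $3^4 + 3(2^4-1) = 126$ are not surjective. Hence $X$ has exactly $360/6 = 60$ connected \'etale $S_3$-covers.
\end{proof}

\begin{prop} \label{prym}
We have $Pr \circ \Psi = j$ on $U$.
\end{prop}

That $P$ and $JC$ are isogenous also follows from the decompositions of $JZ$ in \cite{r} and \cite{rr}. We use the same group action and keep track of the polarization.

\begin{proof}
Consider $\phi := \Nm_p \circ\, \sigma^* \circ c^*: JC \ra JY$. We compute on the lattices $H^1(\cdot\,,\ZZ)$ with their intersection forms, writing $\sigma, \tau$ for $\sigma^*, \tau^*$. For $w \in H^1(C,\ZZ)$ and $v = c^*w$ we have
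$$
\tau v = -v, \qquad (1 + \sigma + \sigma^2) v = 0.
$$
The first equation holds because $\tau$ induces the hyperelliptic involution of $C$. For the second, note that $v$ is invariant under $(\tau,1)$. So the sum is invariant under $S_3 \times \{1\}$, and the quotient of $Z$ by this group is the rational curve with function field $\CC(\sqrt t)$. It follows that
$$
p^*\phi(w) = (1+\tau)\sigma v = (\sigma - \sigma^{-1})v.
$$
As $h^* \Nm_f = (1+\sigma+\sigma^2)p^*$, this shows that $\phi$ maps $JC$ into $P$. Moreover, for a second class $w'$ and $v' = c^*w'$,
\begin{align*}
2\langle \phi(w), \phi(w') \rangle &= \langle (\sigma - \sigma^{-1})v, (\sigma - \sigma^{-1})v' \rangle \\
&= \langle (2 - \sigma - \sigma^{-1})v, v' \rangle = 3 \langle v,v' \rangle = 6 \langle w,w' \rangle.
\end{align*}
So $\phi^*\Xi$ is the canonical polarization of $JC$. Both polarizations are principal and both varieties are surfaces, hence $\phi: JC \ra P$ is an isomorphism.
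\end{proof}

\section{Extension to the boundary}

The complement of $\cM_{0,6}$ in $N$ consists of ten disjoint irreducible divisors, one for each partition of the marked points into two triples. Let $D_3$ be the one separating the $a_i$ from the $b_i$, and $D_1$ the union of the other nine, which $\Gamma$ permutes transitively. The subscript will turn out to be the index of a node.

We need two standard degenerations of a double cover of the $t$-line. Both are read off from the map $\oM_{0,6} \ra \oM_2$.
\begin{enumerate}
\item[(I)] The branch points are $0,\infty,t_1,\dots,t_4$, where the $t_i$ converge in $\CC^*$, no three of them to the same point. The limit is the irreducible curve $y^2 = t\prod(t - t_i)$, formed with the limit values.
\item[(II)] The branch points are $0, rc_1, rc_2$ and $\infty, 1/c_1', 1/c_2'$, where $r \ra 0$ and the $c_i, c_i'$ converge in $\CC^*$. The limit consists of the cubics $y^2 = t(t-c_1)(t-c_2)$ and $y^2 = t(t-c'_1)(t-c'_2)$, formed with the limit values and glued at infinity.
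\end{enumerate}
The non-separating nodes arise from two of the $t_i$, the two $c_i$, or the two $c_i'$ coming together. The vanishing cycle is then a lift of a small circle around the two branch points in question. The vanishing cycle of the separating node in (II) is the connected double cover of a circle $|t| = \delta$, with $\delta$ small and fixed.

\begin{lem} \label{limit}
Let $n_0 \in N$. As $n \in U$ tends to $n_0$, the curve $X_n$ has a limit $X_0$ in $\oM_2$. The degeneration is of type {\em (I)} if $n_0 \in \cM_{0,6}$ and of type {\em (II)} otherwise. If $n_0 \in D_1$, both components of $X_0$ are smooth.
\end{lem}

\begin{proof}
On $\cM_{0,6}$ the critical values vary continuously in $\CC^*$. No three coincide, since a fibre of a triple cover contributes at most 2 to the ramification divisor. This settles the first case.

Let $n_0 \in D_e$ with $e = 1$ or 3. Near $n_0$ the variety $N$ has coordinates $(s,\alpha,\beta)$, with $\alpha,\beta \neq 0,1$ and $n_0 = (0,\alpha_0,\beta_0)$, such that for $s \neq 0$ the marked points are $0, s, s\alpha$ and $\infty, 1, 1/\beta$. Using $\Gamma$, we may arrange that $s, s\alpha$ are zeros and $1, 1/\beta$ are poles of $u_n$. Then
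\begin{equation} \label{u}
u_n(x) = \frac{x^{e-2}(x-s)(x-s\alpha)}{(1-x)(1-\beta x)}.
\end{equation}
With $g_\alpha(z) := z^{e-2}(z-1)(z-\alpha)$ this gives
\begin{equation} \label{resc}
\frac{u_n(sz)}{s^e} = \frac{g_\alpha(z)}{(1-sz)(1-s\beta z)}, \qquad
\frac{1}{u_n(1/z)} = \frac{g_\beta(z)}{(1-sz)(1-s\alpha z)}.
\end{equation}
As $n \ra n_0$, these functions tend to $g_{\alpha_0}$ and $g_{\beta_0}$, locally uniformly on $\CC^*$.

The function $g_\alpha$ has two critical points in $\CC$, counted with multiplicity. They differ from $0,1,\alpha$, which are simple zeros or poles. So these points and their values lie in $\CC^*$. By Rouch\'e's theorem, each function in \eqref{resc} has two critical points converging to those of its limit. In the coordinate $x$, the first two tend to 0 and the other two do not, so together they are the four critical points of $u_n$. The critical values of $u_n$ are therefore
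$$
s^ec_1, \quad s^ec_2, \quad 1/c_1', \quad 1/c_2',
$$
where $\{c_1,c_2\}$ and $\{c_1',c_2'\}$ tend to the finite critical values of $g_{\alpha_0}$ and $g_{\beta_0}$. This is (II), with a limit depending only on $n_0$. If $e = 1$, then $g_{\alpha_0}$ and $g_{\beta_0}$ have degree 2, so each has two distinct critical values.
\end{proof}

\begin{cor} \label{ext}
The map $\Psi$ extends to a $\Gamma$-invariant morphism $\Psi: N \ra \Hbar$.
\end{cor}

\begin{proof}
The closure of the graph of $\Psi$ in $N \times \Hbar$ is proper and birational over $N$. By Lemma \ref{limit} its fibre over $n_0$ consists of covers of the single curve $X_0$, so it is finite by (A). Since $N$ is smooth, Zariski's main theorem shows that the closure maps isomorphically onto $N$. The invariance follows by continuity.
\end{proof}

\begin{prop} \label{image}
We have $\Psi(N) \subset \Hab$ and $\Psi^{-1}(\Hst) = N \setminus D_1$.
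\end{prop}

\begin{proof}
Let $n_0 \in N$, let $Y_0 \ra X_0$ be the triple cover given by $\Psi(n_0)$, and take $n \in U$ close to $n_0$. Fix a node of $X_0$. Let $\gamma$ be the circle in the $t$-line below its vanishing cycle and $\mu \in S_3$ the monodromy of $u_n$ along $\gamma$. Each side of $\gamma$ contains two critical values, so $\mu$ is even. By \eqref{diag} the monodromy along the vanishing cycle is $\mu$ or $\mu^2$. Hence by (B) the index of the node is the order of $\mu$.

A non-separating node comes from a double critical value of $u_{n_0}$, $g_{\alpha_0}$ or $g_{\beta_0}$, that is, from a point of local degree 3. A small circle around this value is covered three times by a single loop, and this persists under a small perturbation of the function. So the index is 3.

If the node is separating, then $n_0 \in D_e$. By \eqref{u}, away from $x = 0$ the function $u_n$ tends to $x^e/((1-x)(1-\beta_0x))$, which vanishes to order $e$ at 0. So $u_n^{-1}(\gamma)$ contains a loop of degree $e$ over $\gamma$. Thus the even permutation $\mu$ has a cycle of length $e$, and the index is $e$.

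This proves the second assertion and, by \eqref{incl}, the first one outside $D_1$. Let $n_0 \in D_1$. Then $X_0$ has a single node and $\mu = 1$, so $Y_0$ has three nodes. On either side of $\gamma$ the two transpositions have trivial product, hence are equal. So $u_n$ is disconnected over either side of $\gamma$, and by (B) the curve $Y_0$ has at least four components. Its dual graph is connected with three edges, so it is a tree. Therefore $JY_0$ is an abelian variety, and so is $P$.
\end{proof}

\section{The Prym map is finite}

The following statement contains part (a) of the Theorem.

\begin{thm} \label{main}
The map $\Psi$ induces an isomorphism $N/\Gamma \simeq \Hab$, under which $Pr$ is the projection $N/\Gamma \ra N/S_6 = \cA_2$. In particular $Pr$ is finite and surjective of degree $10$.
\end{thm}

\begin{proof}
By Corollary \ref{ext} and Proposition \ref{image} we have morphisms
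$$
N/\Gamma \stackrel{\overline\Psi}{\longrightarrow} \Hab \stackrel{Pr}{\longrightarrow} \cA_2.
$$
By Proposition \ref{prym} and (C) their composition agrees with the projection on the dense set $U/\Gamma$, hence everywhere. As the composition is finite and $Pr$ is separated, $\overline\Psi$ is finite. Its image is thus closed. By Proposition \ref{bij} it contains the dense set $\Hsm$, so $\overline\Psi$ is surjective. By the same proposition $\overline\Psi$ is birational. Since $\Hab$ is normal, $\overline\Psi$ is an isomorphism. The degree of $Pr$ is $[S_6 : \Gamma] = 720/72 = 10$.
\end{proof}

\begin{proof}[Proof of part {\em (b)} of the Theorem]
By \eqref{incl}, Proposition \ref{image} and Theorem \ref{main}, the set $\Hst$ is the complement of the irreducible divisor $D_1/\Gamma$. So the restriction of $Pr$ has finite fibres and degree 10. It is finite and surjective over $\cJ_2$, because $j^{-1}(\cJ_2) = \cM_{0,6}$. The group $S_6$ permutes the ten boundary divisors of $N$ transitively, so $j(D_3)$ is the whole locus $\cE_2 = \cA_2 \setminus \cJ_2$ of products of elliptic curves. Hence the restriction is surjective. If it were proper, $\Hst$ would be closed in $\Hab$, whereas it is a dense proper subset.
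\end{proof}

\begin{rem}
The decomposition of $N$ into $U$, $\cM_{0,6} \setminus U$, $D_3$ and $D_1$ gives a stratification
$$
\Hab = \Hsm \sqcup R \sqcup S \sqcup T.
$$
The first three strata are those of \cite{lo2}. By Theorem \ref{main} their images under $Pr$ are $j(U)$, $j(\cM_{0,6} \setminus U)$ and $\cE_2$; the first two of these sets are called $\cJ_2^u$ and $\cJ_2^r$ there. The additional stratum $T$ consists of the covers of Remark \ref{example}. Of the ten points over a general product $E_1 \times E_2$, one lies in $S$ and nine lie in $T$. The latter have $X_i' = E_i$ and correspond to the $3 \cdot 3$ choices of quotients $X_i$ of $E_i$ by a point of order 2.
\end{rem}

\end{document}
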